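# The E-base beyond semidistributivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaricheva and Vilmin proved that the $E$-base of a finite semidistributive lattice is valid and minimum. We show that meet-semidistributivity is needed only at the join-irreducibles lying on $D$-cycles, and that not even one exception can be allowed there. Under the same hypothesis, the $E$-relation and the $D$-relation have the same transitive closure, which answers one of their questions. Validity follows from a local theorem for arbitrary finite lattices that contains the earlier sufficient conditions. We also characterize all finite lattices whose $E$-base is valid, or valid and minimum. Both properties are decidable in polynomial time from any implicational base, and are coNP-complete to decide from the meet-irreducibles.

## 1. Introduction

### 1.1 Definitions

Let $L$ be a finite lattice and $J$ its poset of join-irreducibles. Write $x_*$ for the lower cover of $x\in J$. Put $J_c=\{x\in J:x\le c\}$ and $\phi(X)=J_{\bigvee X}$. Every finite standard closure space has the form $(J,\phi)$. Downsets, $\downarrow$ and $\uparrow$ refer to the poset $J$.

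A *$D$-generator* of $x\in J$ is an antichain $A\subseteq J$ such that $x\notin{\downarrow}A$ and ${\downarrow}A$ is minimal among the downsets with join $\ge x$. It is an *$E$-generator* if $\bigvee A$ is minimal among the joins of $D$-generators of $x$. Write $x\,D\,y$ (respectively $x\,E\,y$) if $y$ belongs to a $D$-generator (respectively an $E$-generator) of $x$.

The *$E$-base* consists of the implications $y\to x$ for $x<y$, and $A\to x$ for $A$ an $E$-generator of $x$. It is *valid* if its closed sets are exactly the sets $J_c$. A valid $E$-base is *minimum* if, after implications with equal premises are merged, no base has fewer implications.

For $x\in J_c$, let $\kappa_c(x)$ be the greatest element of
$$\{u\le c:\ x_*\le u,\ x\not\le u\},$$
if there is one. Put $\kappa=\kappa_1$. The lattice $L$ is meet-semidistributive if and only if $\kappa(x)$ exists for every $x\in J$. It is lower bounded if and only if it has no $D$-cycle, and then it is join-semidistributive [FJN, Chapter II].

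Call $c$ *reducible* if $c\ne0$ and $c\notin J$. The join of a $D$-generator is reducible. For reducible $c$ we use the following notation.

- A set $X\subseteq J_c$ *spans* if $\bigvee X=c$. A *key* of $c$ is a minimal spanning downset.
- A set $X\subseteq J_c$ is *$c$-closed* if $\phi(Y)\subseteq X$ whenever $Y\subseteq X$ and $\bigvee Y<c$. Such sets are downsets. The least $c$-closed superset of $X$ is $\sigma_c(X)$.
- $\mathcal Q_c$ is the family of spanning $c$-closed sets other than $J_c$. These are the non-closed quasi-closed sets with closure $J_c$. The minimal ones are the pseudo-closed sets, and $c$ is *essential* if $\mathcal Q_c\neq\emptyset$.
- $E_c$ is the set of elements having an $E$-generator with join $c$.
- $x\,D_c\,y$ means that $y$ lies in a $D$-generator $A$ of $x$ with $\bigvee A<c$. The digraph $G_c$ is the restriction of $D_c$ to $\bigcup_{Q\in\mathcal Q_c}(J_c\setminus Q)$.

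### 1.2 Previous results

The $E$-base is valid and minimum for lower bounded lattices, by Adaricheva, Nation and Rand [ANR] and Adaricheva and Nation [AN]. The main theorem of Adaricheva and Vilmin [AV] gives the same conclusion for semidistributive lattices. Neither class contains the other.

The paper [AV] also proves validity when the reducible essential elements are pairwise incomparable, and characterizes validity for modular and for geometric lattices. To my knowledge these are the strongest previous results. Question 1 of [AV] asks which lattices have a valid $E$-base; see also the conclusion of [ANV]. Question 4 of [AV] asks whether, in a semidistributive lattice with $D$-cycles, the $E$-base always contains implications linking consecutive members of some $D$-cycle.

### 1.3 New results

**Theorem A.** *Let $L$ be a finite join-semidistributive lattice in which $\kappa(x)$ exists for every $x$ lying on a $D$-cycle. Then:*

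1. *the $E$-base is valid and minimum;*
2. *the relations $E$ and $D$ have the same transitive closure.*

Part 1 contains both the semidistributive and the lower bounded theorem. It also covers subdirectly irreducible lattices in neither class, and it fails if a single join-irreducible is exempted (Section 6).

Part 2 shows that every element of a $D$-cycle lies on an $E$-cycle. An $E$-cycle is a $D$-cycle all of whose steps come from implications of the $E$-base, so Question 4 of [AV] has a positive answer.

Validity in Theorem A comes from the following result, which assumes no lattice law.

**Theorem B.** *Let $L$ be a finite lattice. Suppose that, for every reducible $c$, the map $\kappa_c$ is defined and injective on each strongly connected component of $G_c$ having at least two vertices. Then the $E$-base is valid.*

The last two theorems address Question 1 of [AV] for all finite lattices.

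**Theorem C.** *For a finite lattice the following are equivalent:*

- (a) *the $E$-base is valid;*
- (b) *for every reducible $c$ and every maximal $Q\in\mathcal Q_c$, the set $J_c\setminus Q$ has a least element;*
- (c) *for every reducible $c$ and every minimal $P\in\mathcal Q_c$, we have $\sigma_c(P\cup E_c)=J_c$.*

*A valid $E$-base is minimum if and only if no reducible $c$ has distinct keys $K,K'$ with $K'\subseteq\sigma_c(K)\ne J_c$.*

**Theorem D.**

1. *Given any implicational base of a standard closure space, one can decide in polynomial time whether the $E$-base is valid, and whether it is valid and minimum. The $E$-base, valid or not, can be computed in time polynomial in the input and output sizes.*
2. *Given the meet-irreducible closed sets instead, both decision problems are coNP-complete, even for atomistic lattices.*

The equivalence of (a)–(c) is the easy part. It combines Lemma 2 of [AV] with the description of bases through quasi-closed sets, due to Bichoupan [Bi] and to Meunier, Nourine and Vilmin [MNV]. The main new structural step is Proposition 3.

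## 2. Preliminaries

We use two standard facts.

**(F1)** The least number of implications in a base is the number of pseudo-closed sets [GD, W1]. Here these are the singletons $\{y\}$ with $y\in J$ not an atom, and the minimal members of the families $\mathcal Q_c$.

**(F2)** $L$ is join-semidistributive if and only if, for every $c\in L$, there is a least downset $K_c$ with join $c$. This is the existence of canonical join representations [FJN, Chapter II].

The definition of a $D$-generator gives the following refinement property.

**(R)** If $X$ is a downset, $x\notin X$ and $x\le\bigvee X$, then $X$ contains a $D$-generator of $x$.

For $Q\in\mathcal Q_c$ and $w<c$, put $\rho_Q(w)=\bigvee(Q\cap J_w)$. Since $Q$ is $c$-closed, $J_{\rho_Q(w)}=Q\cap J_w$. Hence, if $x$ is minimal in $J_c\setminus Q$ and $x\le w<c$, then
$$x_*\le\rho_Q(w)\quad\text{and}\quad x\not\le\rho_Q(w).\tag{1}$$

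For $x\in J_c$ put $N_c(x)=J_c\setminus{\uparrow}x$. The next lemma restates Lemmas 1 and 2 of [AV].

**Lemma 1.** *Let $c$ be reducible and $x\in J_c$. Then $x\in E_c$ if and only if $N_c(x)\in\mathcal Q_c$. In that case, the $E$-generators of $x$ with join $c$ are the sets $\max K$, where $K\subseteq N_c(x)$ is a key of $c$.*

*Proof.* Write $N=N_c(x)$. By (R), $N$ is $c$-closed if and only if $x$ has no $D$-generator with join $<c$. If $x\in E_c$, this condition holds, and $N$ spans because it contains an $E$-generator with join $c$.

Conversely, let $N\in\mathcal Q_c$. A downset contained in $N$ has join $\ge x$ if and only if it spans. So the $D$-generators of $x$ inside $J_c$ are the sets $\max K$ for keys $K\subseteq N$. There is at least one, and all have join $c$. They are therefore $E$-generators. ∎

**Lemma 2.** *If $\kappa(x)$ exists and $x\le c$, then $\kappa_c(x)=\kappa(x)\wedge c$. If $L$ is join-semidistributive, each $\kappa_c$ is injective on its domain.*

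*Proof.* The first statement is immediate. Suppose $\kappa_c(x)=\kappa_c(y)=m$ with $x\ne y$. Since $c\ge m\vee x>m\ge y_*$, we have $m\vee x\ge y$. By symmetry, $m\vee x=m\vee y$. Now $x\wedge y$ is below $x_*$ or $y_*$, hence below $m$. Join-semidistributivity gives $m\vee x=m\vee(x\wedge y)=m$, a contradiction. ∎

## 3. Proof of Theorem C

We show that each of (a), (b), (c) is equivalent to

- (d) for every reducible $c$, no member of $\mathcal Q_c$ contains $E_c$.

**(c) ⇔ (d).** A set $\sigma_c(P\cup E_c)$ different from $J_c$ is a member of $\mathcal Q_c$ containing $E_c$. Conversely, any such member contains $\sigma_c(P\cup E_c)$ for some minimal $P$.

**(b) ⇔ (d).** It suffices to test (d) on maximal $Q\in\mathcal Q_c$. If $x\in E_c\setminus Q$, then $Q\subseteq N_c(x)\in\mathcal Q_c$. So $Q=N_c(x)$, and $x$ is least in $J_c\setminus Q$. Conversely, if $x$ is least in $J_c\setminus Q$, then $Q=N_c(x)$, and Lemma 1 gives $x\in E_c\setminus Q$.

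**(a) ⇒ (d).** A set $Q\in\mathcal Q_c$ containing $E_c$ satisfies every implication of the $E$-base, but it is not closed.

**(d) ⇒ (a).** Suppose that $X$ satisfies the $E$-base but is not closed. Choose $Y\subseteq X$ with $\phi(Y)\not\subseteq X$ and $c=\bigvee Y$ minimal. Since $X$ is a downset, $c$ is reducible. By minimality, $Q=X\cap J_c$ belongs to $\mathcal Q_c$.

By (d) there is $x\in E_c\setminus Q$. Any key contained in $Q$ lies in $N_c(x)$, so $Q$ contains an $E$-generator of $x$ by Lemma 1. Then $x\in X$, a contradiction.

**Minimum bases.** Assume validity, and let $\mathcal E_c$ be the set of keys $K$ of $c$ with $E_c\not\subseteq K$. By Lemma 1, the merged $E$-base has one implication for each non-atom of $J$ and one for each member of each $\mathcal E_c$. By Lemma 1 and (d), a key $K$ lies in $\mathcal E_c$ if and only if $\sigma_c(K)\neq J_c$.

Every minimal $P\in\mathcal Q_c$ contains a key, and $P=\sigma_c(K)$ for every key $K\subseteq P$. So the image of $\sigma_c:\mathcal E_c\to\mathcal Q_c$ contains $\min\mathcal Q_c$. By (F1), the $E$-base is minimum if and only if
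$$|\mathcal E_c|\le|\min\mathcal Q_c|\quad\text{for every reducible }c.\tag{2}$$
Equivalently, each $\sigma_c$ maps $\mathcal E_c$ bijectively onto $\min\mathcal Q_c$.

If this holds and $K'\subseteq\sigma_c(K)\ne J_c$, then $\sigma_c(K')=\sigma_c(K)$, so $K'=K$. Conversely, suppose that each $K\in\mathcal E_c$ is the only key inside $\sigma_c(K)$. Then $\sigma_c$ is injective on $\mathcal E_c$. A minimal $P\in\mathcal Q_c$ inside $\sigma_c(K)$ contains a key, which must be $K$. Hence $\sigma_c(K)=P$ is minimal. ∎

## 4. Proofs of Theorem B and Theorem A(1)

**Proposition 3.** *Let $c$ be a reducible element of a finite lattice, and let $Q$ be maximal in $\mathcal Q_c$. Let $T$ be the set of minimal elements of $Z=J_c\setminus Q$.*

1. *$T$ lies in one strongly connected component of $G_c$.*
2. *If $\kappa_c$ is defined on all of $T$, then it is constant on $T$.*

*Proof of 1.* Fix $x\in T$. Let $R$ consist of $x$ and all elements reachable from $x$ by $D_c$-paths inside $Z$. The downset $Q'=J_c\setminus{\uparrow}R$ contains $Q$ and omits $x$.

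We claim that $Q'$ is $c$-closed. Otherwise there are $Y\subseteq Q'$ and $r\in R$ with $r\le\bigvee Y<c$. By (R), $r$ has a $D$-generator $A\subseteq{\downarrow}Y\subseteq Q'$, and $\bigvee A<c$. An element of $A\cap Z$ would belong to $R$, which is disjoint from $Q'$. So $A\subseteq Q$. As $Q$ is $c$-closed, $r\in Q$, a contradiction.

Maximality gives $Q'=Q$, so $T\subseteq R$. Since $x\in T$ was arbitrary, part 1 follows.

*Proof of 2.* Let $I=\{u\in L:J_u\subseteq Q\}$. All elements of $I$ are $<c$. If $u,u'\in I$ and $u\vee u'<c$, then $u\vee u'\in I$.

Let $x\in T$. Then $x_*\in I$, and every $u\in I$ above $x_*$ satisfies $u\le\kappa_c(x)<c$. So these elements $u$ are closed under joins. Let $u_x$ be the greatest of them; thus $x_*\le u_x\le\kappa_c(x)$. We have
$$y,y'\in T\ \text{ and }\ y\vee y'<c\quad\Longrightarrow\quad u_y=u_{y'}.\tag{3}$$
Indeed, $y_*\vee y'_*\in I$, so $u_y\ge y'_*$ and hence $u_y\le u_{y'}$. The reverse inequality is symmetric.

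Now fix $x\in T$ and put
$$k=\kappa_c(x),\qquad T'=\{y\in T:u_y=u_x\},\qquad Z'=\{z\in J_c\cap{\uparrow}T':z\not\le k\}.$$
Then $x\in Z'\subseteq Z$. We claim that $J_c\setminus Z'$ is $c$-closed.

Suppose that $Y\subseteq J_c\setminus Z'$, that $w=\bigvee Y<c$, and that some $z\in Z'$ lies below $w$. Choose $y\in T'$ with $y\le z$, and consider any $t\in Y$.

- If $t\in Q$, then $t\le\rho_Q(w)$. By (1), $\rho_Q(w)$ is an element of $I$ above $y_*$. Thus $t\le u_y=u_x\le k$.
- If $t\in Z$, choose $y'\in T$ below $t$. Since $y\vee y'\le w<c$, (3) gives $y'\in T'$. As $t\notin Z'$, we again have $t\le k$.

Hence $z\le w\le k$, contradicting $z\in Z'$. This proves the claim.

Maximality of $Q$ now gives $Z'=Z$. So every $y\in T$ belongs to $T'$ and satisfies $y\not\le k$. Since also $y_*\le u_y=u_x\le k$, we obtain $\kappa_c(x)\le\kappa_c(y)$. Interchanging $x$ and $y$ gives equality. ∎

**Proof of Theorem B.** Take $c,Q,T$ as in Proposition 3, and suppose $|T|\ge2$. By part 1 and the hypothesis, $\kappa_c$ is defined and injective on $T$. This contradicts part 2. So $|T|=1$, and condition (b) of Theorem C holds. ∎

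**Proof of Theorem A(1).** If a strongly connected component of $G_c$ has at least two vertices, each of them lies on a $D$-cycle. By Lemma 2, $\kappa_c$ is defined and injective on that component. Theorem B gives validity. By (F2), each reducible element has only one key, so the $E$-base is minimum by Theorem C. ∎

**Remark.** Theorem B also contains the other sufficient conditions of [AV], because under them no $G_c$ has an arc.

An arc of $G_c$ yields an $E$-generator with join $c'<c$. Then $c'$ and $c$ are comparable reducible essential elements, by Lemma 1. This covers the incomparable case, and hence the geometric case.

In the modular case, let $c$ be reducible and essential, and let $d$ be the meet of its lower covers. By [W2, Proposition 4], $[d,c]$ has length two and every member of $\mathcal Q_c$ contains $J_d$. The condition of [AV] is that $|J_m\setminus J_d|=1$ for all lower covers $m$ of $c$. A vertex $x$ of $G_c$ then lies below just one such $m$, and $J_m\setminus\{x\}$ is closed. So no arc leaves $x$.

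## 5. Proof of Theorem A(2)

Let $R\subseteq J$ contain every $E$-generator of each of its elements. We show that $R$ contains every $D$-generator of each of its elements. Applied to the set of elements $E$-reachable from a given element, this shows that every $D$-arc can be replaced by an $E$-path. Since $E\subseteq D$, that suffices.

Suppose the assertion fails. Choose $x_0\in R$ and a $D$-generator $B\not\subseteq R$ of $x_0$ with $c=\bigvee B$ minimal. Then $D_c$-paths starting in $R$ stay in $R$. By (F2), ${\downarrow}B=K_c$. Put
$$b=\bigvee(R\cap K_c),\qquad U=\{x\in R\cap J_c:x\not\le b\}.$$
The downset ${\downarrow}(R\cap K_c)$ is properly contained in ${\downarrow}B$, so $x_0\in U$. Also $U\cap K_c=\emptyset$.

For $x\in U$, let $\Gamma(x)$ be the set of elements of $U$ reachable from $x$ by $D_c$-paths. These paths may have length zero and may leave $U$. Let $\Gamma$ be inclusion-minimal among the sets $\Gamma(x)$. Then $\Gamma(x)=\Gamma$ for all $x\in\Gamma$.

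**Step 1: $Q=J_c\setminus{\uparrow}\Gamma$ belongs to $\mathcal Q_c$.**

It is a proper subset of $J_c$ containing $K_c$. If it were not $c$-closed, (R) would give some $r\in\Gamma$ with a $D$-generator $A\subseteq Q$ such that $\bigvee A<c$. Then $A\subseteq R$ and $A\cap U\subseteq\Gamma\cap Q=\emptyset$. Hence $r\le\bigvee A\le b$, a contradiction.

**Step 2: $|\Gamma|\ge2$.**

If $\Gamma=\{x\}$, then $Q=N_c(x)$. By Lemma 1, $B=\max K_c$ is an $E$-generator of $x\in R$. This contradicts $B\not\subseteq R$.

In particular, every $x\in\Gamma$ lies on a $D_c$-cycle, so $\kappa(x)$ exists.

**Step 3: each element of $\Gamma$ lies below exactly one lower cover of $c$.**

It lies below at least one, because $c$ is reducible. For uniqueness it suffices to consider a minimal element $x$ of $\Gamma$, which is also minimal in $J_c\setminus Q$.

Suppose that $x$ is below distinct lower covers $m,m'$ of $c$. The downset $J_m\cup J_{m'}$ spans, so it contains $K_c$. Since $K_c\subseteq Q$, we get $c=\rho_Q(m)\vee\rho_Q(m')$. By (1), both joinands are below $\kappa(x)$. Thus $x\le c\le\kappa(x)$, a contradiction.

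**Step 4: the final contradiction.**

Fix $x\in\Gamma$, and let $m$ be the lower cover of $c$ above it. Let $S$ be the smallest set that contains $x$ and, with each element, all its $D$-generators with join $\le m$. Then $S\subseteq R\cap J_m$, and all elements of $S$ are $D_c$-reachable from $x$. Put $s=\bigvee S$.

By (R), each element of $S\setminus K_s$ has a $D$-generator inside $K_s$, and this generator lies in $S$. So $\bigvee(S\cap K_s)=s$. As $K_s$ is the least downset with join $s$, it follows that $\max K_s\subseteq S$.

Since $x\le s$ and $x\not\le b$, some $y\in\max K_s$ satisfies $y\not\le b$. Then $y\in\Gamma$. By Step 2, $y$ has a $D$-generator $A$ with $\bigvee A<c$. Since $y\le m$, Step 3 gives $\bigvee A\le m$, so $A\subseteq S$.

Now $(K_s\setminus\{y\})\cup{\downarrow}A$ is a downset with join $s$ that omits $y$. This contradicts the definition of $K_s$. ∎

## 6. Theorem A is a strict extension and is sharp

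In this section letters denote points, and sets are written as words.

### A lattice covered by neither earlier theorem

Let $L_0$ be the semidistributive lattice of [AV, Example 1], with base
$$c\to a,\quad d\to b,\quad e\to ac,\quad f\to ac,\quad g\to acf,$$
$$ad\to c,\quad bg\to d,\quad ef\to g,\quad bc\to f.$$
The premises in the second line are $D$-generators, and they give the cycle $c\,D\,d\,D\,g\,D\,f\,D\,c$. The values of $\kappa$ at $b,c,d,e,f,g$ are, respectively,
$$acefg,\quad ab,\quad abcf,\quad abcdfg,\quad ace,\quad abcdf.$$

Obtain $L$ by adding two points $p,q$ and the implication $pq\to a$. Write $X_0=X\setminus\{p,q\}$. A downset $X$ spans a closed set $C$ exactly when the following two conditions hold:

- $X\cap\{p,q\}=C\cap\{p,q\}$;
- $C_0$ is spanned in $L_0$ by $X_0\cup\{a\}$ if $p,q\in C$, and by $X_0$ otherwise.

By (F2) for $L_0$, these downsets are closed under intersection. So $L$ is join-semidistributive.

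The points $p,q$ have no $D$-generator, and the only $D$-generator of $a$ is $pq$. So these three points lie on no $D$-cycle. For every other point, $\kappa$ exists in $L$: it is the old value together with $p,q$, because every listed value contains $a$. Thus Theorem A applies.

The lattice $L$ is not lower bounded, since the $D$-cycle persists. It is not meet-semidistributive, since $p$ and $q$ show that $\kappa(a)$ does not exist.

Moreover, every point is $D$-reachable from $c$. Congruences correspond dually to $D$-closed subsets of $J$ [FJN, Chapter II], so $L$ is subdirectly irreducible. Hence $L$ is not even a subdirect product of lattices from the two earlier classes.

### One exceptional point destroys validity

On $\{a,b,f,x,z,w\}$ take the implications
$$f\to a,\quad z\to a,\quad w\to x,\quad fz\to x,\quad aw\to z,\quad bx\to w,\quad ab\to fx.$$
There are fifteen closed sets:
$$\emptyset,\ x,\ xw,\ b,\ bxw,\ a,\ af,\ az,\ ax,\ afx,\ axz,\ afxz,\ axzw,\ afxzw,\ abfxzw.$$
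Each has a least spanning downset. In the same order, these downsets are generated by
$$\emptyset,\ x,\ w,\ b,\ bx,\ a,\ f,\ z,\ ax,\ fx,\ xz,\ fz,\ aw,\ fw,\ ab.$$
So the lattice is join-semidistributive. The map $\kappa$ is defined everywhere except at $x$:
$$\kappa(a)=bxw,\quad\kappa(b)=afxzw,\quad\kappa(f)=axzw,\quad\kappa(z)=afx,\quad\kappa(w)=afxz.$$

The set $abf$ belongs to $\mathcal Q_1$. By Lemma 1, the implications $fz\to x$, $aw\to z$ and $bx\to w$ show that $x,z,w\notin E_1$. Thus $E_1\subseteq abf$, and the $E$-base is invalid by (d).

Join-semidistributivity cannot be omitted either: [AV, Example 5] is meet-semidistributive and has an invalid $E$-base.

## 7. Proof of Theorem D

### 7.1 Input given by implications

Let $\Sigma$ be a base. Forward chaining computes $\phi$, and hence the order on $J$, in polynomial time. For reducible $c$, put
$$\Sigma_c=\{A\to B\in\Sigma:\textstyle\bigvee A<c\}.$$
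A subset of $J_c$ is $c$-closed if and only if it satisfies $\Sigma_c$. Indeed, forward chaining from a set with join $<c$ uses only $\Sigma_c$. So $\sigma_c$ is computable in polynomial time, as in [W1].

A minimal $P\in\mathcal Q_c$ violates some $A\to B\in\Sigma$. Necessarily $\bigvee A=c$, and so $P=\sigma_c(A)$. We can therefore list all reducible essential $c$, together with $\min\mathcal Q_c$, in polynomial time. Lemma 1 computes $E_c$, and Theorem C(c) then decides validity.

To list the $E$-base, fix such a $c$ and $x\in E_c$, and put $N=N_c(x)$. By Lemma 1 we must list the keys inside $N$. We adapt the exchange method of Lucchesi and Osborn [LO].

A spanning downset can be reduced to a key by repeatedly deleting a maximal element whose deletion preserves the join. Start with a family $\mathcal A$ containing one key from each minimal $P\in\mathcal Q_c$ with $P\subseteq N$. Consider the polynomially many spanning downsets
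$$(K\setminus\{b\})\cup{\downarrow}A,\qquad K\in\mathcal A,\quad A\to B\in\Sigma_c,\quad b\in\max K\cap\phi(A).\tag{4}$$
If one of them lies in $N$ and contains no member of $\mathcal A$, reduce it to a key, add that key to $\mathcal A$, and repeat.

We show that this step is possible whenever a key inside $N$ is missing. In that case, choose $X$ maximal among the spanning downsets inside $N$ that contain no member of $\mathcal A$. The set $X$ is not $c$-closed, since otherwise it would contain one of the initial keys. So it violates some $A\to B\in\Sigma_c$.

Let $b$ be minimal in $\phi(A)\setminus X$. Then $X\cup\{b\}$ is a downset, and it lies in $N$ because $N$ is $c$-closed. By maximality it contains some $K\in\mathcal A$. We have $b\in K$, and $b$ is maximal in $K$ because $X$ is a downset omitting $b$. The corresponding set (4) is contained in $X$, as required.

Each further key is thus found in time polynomial in the input size and $|\mathcal A|$. This proves the enumeration claim.

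To decide whether a valid $E$-base is minimum, test (2). Run the enumeration for all $x\in E_c$, and stop if more than $|\min\mathcal Q_c|$ distinct keys appear. Since $|\min\mathcal Q_c|\le|\Sigma|$, this takes polynomial time.

### 7.2 Input given by meet-irreducibles

**Membership in coNP.** A set $X\subseteq J_c$ is $c$-closed if and only if $X\cap M$ is closed for every meet-irreducible closed set $M\not\supseteq J_c$. This holds because a subset of $J_c$ has join $<c$ exactly when it lies in such an $M$. Hence $\sigma_c$ and $E_c$ are computable in polynomial time for a given $c$.

A member of $\mathcal Q_c$ containing $E_c$ certifies invalidity. Such a set, or two keys as in Theorem C, certifies the failure of "valid and minimum".

**The construction.** We reduce from 3-UNSAT. Chains of auxiliary points like those below are used by Babin [Ba] for a different problem, the equivalence of two representations of a closure system.

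Regard the clauses as disjoint three-element sets of literal occurrences. A *conflict* is a pair of complementary occurrences. We may assume that there are $m\ge3$ clauses, that no clause contains a conflict, and that some conflict exists.

For each occurrence $w$, order the clauses as $H^w_1,\dots,H^w_m$ with $w\in H^w_m$. For each conflict $p$ and each $w$, introduce new points $t(p,w,i)$ for $0\le i<m$, and put $t(p,w,m)=w$. Let $S$ consist of the occurrences and the new points. Let $\Sigma$ consist of the rules
$$p\to t(p,w,0),$$
$$\{t(p,w,i-1),h\}\to t(p,w,i)\qquad(1\le i\le m,\ \ h\in H^w_i\setminus\{w\}).$$

Declare the closed sets to be $S$ and all sets that satisfy $\Sigma$ and are disjoint from some clause. This is a closure system. The empty set and the singletons are closed, so it is standard and atomistic.

A rule whose conclusion lies in a clause has a premise meeting that clause. Hence, on sets disjoint from some clause, $\phi$ agrees with closure under $\Sigma$.

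**Computing the meet-irreducibles.** Call the following polynomially many sets *blocks*:

- $B(w,j)=H^w_j\cup\{t(p,w,i):p\text{ a conflict},\ j\le i\le m\}$, for $1\le j\le m$;
- $H^w_j\cup\{t(p,w,i):j\le i\le k\}$, for $1\le j\le k<m$;
- $B(h,j)\cup\{t(p,w,i):0\le i\le k\}$, for $h\in p$, $1\le j\le m$ and $0\le k<m$.

Each block contains a clause, and each rule with conclusion in a block has a premise meeting that block. So the complements of blocks are closed.

Let $X$ be closed and $e\notin X$. We find a block that contains $e$ and is disjoint from $X$.

If $e=w$ is an occurrence, take the largest $j$ with $X\cap H^w_j=\emptyset$. Any $t(p,w,i)\in X$ with $i\ge j$ would force $w\in X$. So $B(w,j)$ works.

Now let $e=t(p,w,k)$ with $k<m$. If $X$ misses some $H^w_j$ with $j\le k$, the largest such $j$ gives a suitable block of the second kind. Otherwise $X$ omits $t(p,w,0),\dots,t(p,w,k)$, and therefore omits some $h\in p$. The occurrence case, applied to $h$, gives a suitable block of the third kind.

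Thus every closed set is an intersection of complements of blocks. The meet-irreducibles are among these complements and can be extracted in polynomial time.

**If the formula is satisfiable.** Let $Q$ be the set of occurrences that are true under a satisfying assignment. It meets every clause and contains no premise of $\Sigma$. So $Q\in\mathcal Q_1$.

Every point is the conclusion of a rule whose premise omits that point and has join $<1$. By Lemma 1, $E_1=\emptyset$. Condition (d) fails, so the $E$-base is invalid.

**If the formula is unsatisfiable.** Every set meeting all clauses contains a conflict. From such a set, $\Sigma$ derives all occurrences, and then all of $S$. So $\Sigma$ is a base of our closure system.

Let $A\to e$ be a rule of $\Sigma$. If it is of the first kind, $\phi(A)$ consists of the conflict $A$ and some points $t(A,w,i)$ with $i\le2$. If it is of the second kind, $\phi(A)=A\cup\{e\}$. In both cases, among the rules with premise inside $\phi(A)$, only $A\to e$ has conclusion $e$, and none has its conclusion in $A$.

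It follows that every subset of $\phi(A)\setminus\{e\}$ generating $e$ contains $A$. So $A$ is an $E$-generator of $e$. The $E$-base therefore contains $\Sigma$ and is valid.

It also follows that $A$ is the only key of $\bigvee A$. By Section 7.1, every reducible essential element is the join of a premise of $\Sigma$. Theorem C now shows that the $E$-base is minimum.

Both decision problems are therefore coNP-hard. ∎
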